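\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
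\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}

\title{Categorical entropy, singular schemes and the comparison problem for ST-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any projective scheme over an algebraically closed field. We prove that the categorical entropy of an exact endofunctor of $D^b(X)$ or $\Perf(X)$ is the growth rate of the morphism spaces between a perfect generator and a coherent generator. This extends Kim's duality for ST-triples to pairs of categories without a silting object, and it removes smoothness from the formula of Dimitrov--Haiden--Katzarkov--Kontsevich. We then show, both for schemes and for ST-triples, that the two entropies of an autoequivalence are equal for all parameters outside an explicit interval. They are equal everywhere for local complete intersections, for group algebras of finite groups and for Ginzburg dg algebras of trees.
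\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy and dimension growth}

Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} attached to an exact endofunctor $\Phi$ of a triangulated category its \emph{categorical entropy} $h_t(\Phi)$, a function of $t\in\mathbf{R}$. Its definition involves an infimum over all ways of building an object from a generator, so upper bounds for it are hard to obtain from numerical data. Put
\[
\pr{E}{F}_t=\sum_{k\in\mathbf{Z}}\dim\Hom(\Sigma^kE,F)\,e^{kt}.
\]
For a saturated category with split-generator $G$, it is shown in \cite{DHKK} that $h_t(\Phi)$ is the exponential growth rate of $\pr{G}{\Phi^N(G)}_t$. Kim found a substitute for this formula in which two categories appear.

\begin{thm}[{\cite[Theorem 1.5]{Kim}}]\label{kim}
Let $(\cB,\cA,G)$ be an ST-triple inside $\cD$ with $G$ basic, and let $S$ be the sum of the simple objects of the associated heart. If an exact endofunctor $\Phi$ of $\cD$ preserves $\cA$ and $\cB$, then
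\[
h_t(\Phi|_\cA)=\lim_{N\to\infty}\frac1N\log\pr{G}{\Phi^N(S)}_t,\qquad
h_t(\Phi|_\cB)=\lim_{N\to\infty}\frac1N\log\pr{\Phi^N(G)}{S}_{-t}.
\]
If $\Phi$ is an autoequivalence with $\Phi(\cA)=\cA$ and $\Phi(\cB)=\cB$, then $h_t(\Phi|_\cA)=h_{-t}(\Phi^{-1}|_\cB)$.
\end{thm}

The proof counts composition factors in a finite heart of $\cA$ and indecomposable summands in a finite co-heart of $\cB$. In algebraic geometry such hearts rarely exist. For instance, $K_0(\cB)$ is finitely generated for every ST-triple, whereas $K_0(\Perf(X))$ is not when $X$ is a nodal cubic. This leads to the first of our two questions.

\begin{que}\label{q1}
Does Theorem \ref{kim} hold for $\cB=\Perf(X)$ and $\cA=D^b(X)$ when $X$ is a singular projective scheme?
\end{que}

Theorem \ref{kim} also compares $\Phi$ on one category with $\Phi^{-1}$ on the other. Kim expected that a mild assumption would allow one to remove the inverse \cite[Question 1.2 and Remark 1.6]{Kim}.

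\begin{que}\label{q2}
When does an autoequivalence $\Phi$ satisfy $h_t(\Phi|_\cA)=h_t(\Phi|_\cB)$?
\end{que}

For saturated categories the corresponding symmetry is \cite[Lemma 2.11]{FFO}. Bae--Choa--Jeong--Karabas--Lee \cite{BCJKL} proved the equality for compact and wrapped Fukaya categories satisfying a duality condition. They require that $\Phi$ come from a compactly supported symplectomorphism and that both entropies be non-negative at $t$.

\subsection{Main theorems}

Our first theorem answers Question \ref{q1}. The scheme may be reducible or non-reduced, its singularities are arbitrary, and the functors need not be of Fourier--Mukai type.

\begin{thm}[see Theorems \ref{coh-thm} and \ref{perf-thm}]\label{main-1}
Let $X$ be a projective scheme over an algebraically closed field. Let $G$ and $S$ be split-generators of $\Perf(X)$ and $D^b(X)$. For all exact endofunctors $\Phi$ of $D^b(X)$ and $\Psi$ of $\Perf(X)$, we have
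\[
h_t(\Phi)=\lim_{N\to\infty}\frac1N\log\pr{G}{\Phi^N(S)}_t,\qquad
h_t(\Psi)=\lim_{N\to\infty}\frac1N\log\pr{\Psi^N(G)}{S}_{-t}.
\]
Consequently $h_t(\Phi)=h_{-t}(\Psi)$ whenever $\Hom(\Psi(P),F)\cong\Hom(P,\Phi(F))$ for all $P\in\Perf(X)$ and $F\in D^b(X)$. In particular, every autoequivalence $\Phi$ of $D^b(X)$ satisfies $h_t(\Phi)=h_{-t}(\Phi^{-1}|_{\Perf(X)})$.
\end{thm}

Both formulas come from estimates for single objects. On $D^b(X)$, the role of the finite heart is played by the stability conditions of Li \cite{Li} and Li--Liu--Liu--Macr\`i--Perry--Stellari--Zhao \cite{LLL}. On $\Perf(X)$, we show that $X$ is generically a retract, in a derived sense, of a thickened projective space with a tilting bundle. We then use induction on the dimension.

The second theorem addresses Question \ref{q2} in the two settings at once. Define
\[
\gamma=\limsup_{k\to\infty}\frac1k\log\bigl(1+\dim\Hom(\Sigma^kG,G)+\dim\Hom(S,\Sigma^kS)\bigr)\in[0,\infty].
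\]

\begin{thm}[see Section \ref{sec-comp}]\label{main-2}
Let $(\cB,\cA,G)$ be an ST-triple inside $\cD$, or let $\cB=\Perf(X)$ and $\cA=\cD=D^b(X)$ for a projective scheme $X$. Let $\Phi$ be an autoequivalence of $\cD$ with $\Phi(\cA)=\cA$ and $\Phi(\cB)=\cB$. Then
\[
h_t(\Phi|_\cA)=h_t(\Phi|_\cB)=h_{-t}(\Phi^{-1}|_\cA)=h_{-t}(\Phi^{-1}|_\cB)\qquad\text{for }|t|\ge\gamma.
\]
In particular, this holds for every $t$ if the graded endomorphism algebras of $G$ and $S$ grow subexponentially.
\end{thm}

\subsection{Applications}

Theorem \ref{main-2} confirms Kim's expectation under a growth condition. With one further argument we also treat a family with exponential growth.

\begin{thm}[see Corollary \ref{lci} and Theorem \ref{tree}]\label{main-3}
The equalities of Theorem \ref{main-2} hold for all $t\in\mathbf{R}$ and all autoequivalences when $(\cB,\cA)$ is one of the following:
\begin{enumerate}
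\item $(\Perf(X),D^b(X))$ for a projective local complete intersection $X$;
\item $(K^b(\mathrm{proj}\,A),D^b(\mathrm{mod}\,A))$ for a block $A$ of the group algebra of a finite group;
\item $(\per(\Gamma),D_{\mathrm{fd}}(\Gamma))$ for the $d$-Calabi--Yau Ginzburg dg algebra $\Gamma$ of a finite tree, $d\ge3$.
\end{enumerate}
\end{thm}

The categories in (3) model the wrapped and compact Fukaya categories of plumbings of $T^*S^d$ along trees (see \cite{BCJKL}). For them, (3) removes both of the hypotheses of \cite{BCJKL} recalled above.

We also show that mass growth equals categorical entropy on the distinguished component of the stability manifold of any projective scheme (Corollary \ref{mass}). This was proved by Ikeda \cite{Ike} for components containing an algebraic stability condition, and by Yoshida \cite{Yos} for smooth projective varieties.

\begin{rmk}
We do not decide Question \ref{q2} for $|t|<\gamma$ in general.
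\end{rmk}

\section{Preliminaries}

\subsection{Conventions}

The base field $\K$ is algebraically closed. Categories and functors are $\K$-linear, functors between derived categories are derived, and $\Sigma$ is the shift. A \emph{filtration} of $E$ with \emph{factors} $E_1,\dots,E_r$ is a sequence $0=M_0\to\cdots\to M_r=E$ in which $M_{i-1}\to M_i$ has cone $E_i$.

We write $u\lesssim v$ if $u\le Cv$ for a constant $C$ that may depend on $t$ and on the fixed data, but not on the varying object or on $N$. We write $u\asymp v$ if $u\lesssim v\lesssim u$. We put $\log0=-\infty$.

For a projective scheme $X$, we denote by $D^b(X)$ the bounded derived category of coherent sheaves. Both $\Perf(X)$ and $D^b(X)$ have split-generators \cite{BvdB,Rou}, which we call $G$ and $S$. Pullback along a finite morphism takes a split-generator of $\Perf$ to a split-generator, by Neeman's theorem on compact generators (see \cite[Section 2.1]{BvdB}). An object $P\in D^b(X)$ is perfect exactly when $\pr{P}{F}_0<\infty$ for all $F\in D^b(X)$. Hence autoequivalences of $D^b(X)$ preserve $\Perf(X)$.

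\subsection{Complexity and entropy}

The \emph{complexity} $\delta_t(E,F)$ is the infimum of $\sum_ie^{k_it}$ over all filtrations, with factors $\Sigma^{k_i}E$, of objects having $F$ as a direct summand. It is finite for $F\in\thick(E)$. If $G$ is a split-generator, then
\[
h_t(\Phi)=\lim_{N\to\infty}\frac1N\log\delta_t(G,\Phi^N(G)).
\]
The limit exists and does not depend on $G$ \cite{DHKK}. We use the following properties without comment.

\begin{lem}[{cf.\ \cite[Section 2]{DHKK}}]
We have $\delta_t(E,F)\le\delta_t(E,E')\delta_t(E',F)$, and $\delta_t(\Phi(E),\Phi(F))\le\delta_t(E,F)$ for exact $\Phi$. The function $\delta_t(E,-)$ is subadditive on exact triangles and does not increase on passing to a direct summand.
\end{lem}

The pairing $\pr{-}{-}_t$ is subadditive on exact triangles in each variable. It also satisfies $\pr{E}{\Sigma F}_t=e^t\pr{E}{F}_t=\pr{\Sigma^{-1}E}{F}_t$. Therefore, if $E\in\thick(E')$, $F\in\thick(F')$ and $\pr{E'}{F'}_t<\infty$, then
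\begin{equation}\label{basic}
\pr{E}{F}_t\le\delta_{-t}(E',E)\,\pr{E'}{F'}_t\,\delta_t(F',F).
\end{equation}
In particular, $\gamma$ does not depend on the choice of split-generators.

\subsection{ST-triples}\label{st}

Let $\cD$ be an idempotent complete algebraic triangulated category. An \emph{ST-triple} $(\cB,\cA,G)$ inside $\cD$ \cite{AMY} consists of thick subcategories $\cA,\cB$ and a split-generator $G$ of $\cB$ with $\Hom(G,\Sigma^kG)=0$ for $k>0$, subject to three conditions.
\begin{enumerate}
\item The spaces $\Hom(G,E)$ are finite-dimensional for $E\in\cD$.
\item The subcategories $\cD^{\le0}=\{E\mid\Hom(G,\Sigma^{>0}E)=0\}$ and $\cD^{\ge0}=\{E\mid\Hom(G,\Sigma^{<0}E)=0\}$ form a t-structure.
\item We have $\cD^{\ge0}\subset\cA$, and the t-structure restricts to a bounded one on $\cA$.
\end{enumerate}
We may and do take $G$ basic. The functor $\Hom(G,-)$ identifies the heart with $\mathrm{mod}\End(G)$ \cite[Proposition 4.6]{AMY}. The sum $S$ of the simple objects of the heart split-generates $\cA$.

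\section{Entropy on the bounded derived category}

\subsection{Stability conditions}

Let $\sigma=(Z,\cP)$ be a stability condition \cite{Bri}. If $F$ has Harder--Narasimhan factors $A_i$ of phases $\phi_i$, its \emph{mass} is
\[
m_{\sigma,t}(F)=\sum_i|Z(A_i)|e^{\phi_it}.
\]
By \cite[Proposition 3.4]{Ike},
\begin{equation}\label{ikeda}
m_{\sigma,t}(F)\le m_{\sigma,t}(E)\,\delta_t(E,F)\qquad(E\ne0).
\end{equation}
We need the following result. Its last assertion is the \emph{mass-Hom bound}, a notion due to Halpern-Leistner and Robotis \cite{HLR}.

\begin{thm}[{\cite[Sections 5, 6 and Theorem 7.5]{LLL}}]\label{lll}
Let $\iota:X\to\PP^m$ be a closed immersion. There is a stability condition $\sigma=(Z,\cP)$ on $D^b(\PP^m)$ such that $Z\circ\iota_*$ and $\cP_X(\phi)=\{F\mid\iota_*F\in\cP(\phi)\}$ define a stability condition $\sigma_X$ on $D^b(X)$. Moreover, for each $P\in\Perf(X)$ we have $\dim\Hom(P,F)\lesssim m_{\sigma_X,0}(F)$ for $F\in D^b(X)$.
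\end{thm}

\subsection{Complexity as dimension via stability conditions}

\begin{thm}\label{coh-thm}
For $F\in D^b(X)$ we have
\[
\delta_t(S,F)\asymp m_{\sigma_X,t}(F)\asymp\pr{G}{F}_t.
\]
\end{thm}

Taking $F=\Phi^N(S)$ gives the first formula of Theorem \ref{main-1}. We begin with complexes of bounded amplitude. The truncation argument below is modelled on the factorization lemmas of \cite{BvdB,Rou}.

\begin{prop}\label{bounded}
Fix $a\ge0$. Then $\delta_t(S,F)\lesssim\pr{G}{F}_t$ for all $F\in D^b(X)$ with cohomology sheaves in degrees $[-a,a]$.
\end{prop}

\begin{proof}
The object $S\boxtimes S$ split-generates $D^b(X\times X)$ (\cite{Lun}, \cite[Theorem 4.18]{ELS}). So $\cO_\Delta$ is a summand of an object with a filtration whose factors are $\Sigma^{k_i}S\boxtimes S$, $1\le i\le r$. Apply the corresponding Fourier--Mukai functors to $F$. We find that $F$ is a summand of an object $M_r$ with a filtration $0=M_0\to\cdots\to M_r$ whose factors are
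\[
\Sigma^{k_i}V\otimes S,\qquad V=R\Gamma(X,S\otimes F).
\]
The complex $V$ may be unbounded below, so we have to truncate it.

(Step 1) The cohomology of $V$ vanishes above a degree independent of $F$. Fix $j$. A sufficiently long truncation $P$ of a locally free resolution of $S$ satisfies $H^j(V)\cong\Hom(P^\vee,\Sigma^jF)$ for all $F$ under consideration. By \eqref{basic}, $\dim H^j(V)\lesssim\pr{G}{F}_t$. Hence, for each fixed $b$,
\begin{equation}\label{trunc}
\delta_t(S,(\tau_{\ge-b}V)\otimes S)\lesssim\pr{G}{F}_t.
\end{equation}

(Step 2) Let $D^{\le-a-1}$ refer to the standard t-structure. We construct morphisms $M_i\to M_i'$ with fibre in $D^{\le-a-1}$ such that $M'_i$ has a filtration with factors $\Sigma^{k_j}(\tau_{\ge-b_j}V)\otimes S$, $j\le i$. The integers $b_j$ will be independent of $F$.

Start with $M'_0=0$, and suppose $M_{i-1}\to M'_{i-1}$ is given. The octahedral axiom yields an exact triangle
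\[
M'_{i-1}\to\widetilde M\to\Sigma^{k_i}V\otimes S\to\Sigma M'_{i-1}
\]
and a morphism $M_i\to\widetilde M$ with the same fibre as $M_{i-1}\to M'_{i-1}$. The object $M'_{i-1}$ is bounded below independently of $F$. We can therefore choose $b_i$, independent of $F$, such that the direct summand $W=\Sigma^{k_i}(\tau_{<-b_i}V)\otimes S$ lies in $D^{\le-a-1}$ and $\Hom(W,\Sigma M'_{i-1})=0$. Then $\widetilde M\cong W\oplus M'_i$, where $M'_i$ is an extension of $\Sigma^{k_i}(\tau_{\ge-b_i}V)\otimes S$ by $M'_{i-1}$. The composite $M_i\to\widetilde M\to M'_i$ has fibre in $D^{\le-a-1}$, as required.

(Step 3) Since $\Hom(D^{\le-a-1},F)=0$, the retraction $M_r\to F$ factors through $M'_r$. Thus $F$ is a summand of $M'_r$, and \eqref{trunc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh-thm}]
On $\PP^m$, put $T=\bigoplus_{i=0}^m\cO(-i)$ and $T'=\bigoplus_{i=0}^m(\Omega^i(i))^\vee$. By Beilinson's resolution of the diagonal \cite{Bei}, every $E\in D^b(\PP^m)$ has a filtration with factors $\Sigma^i\cO(-i)\otimes R\Gamma(E\otimes\Omega^i(i))$, $0\le i\le m$. In particular,
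\begin{equation}\label{beil}
\delta_t(T,E)\lesssim\pr{T'}{E}_t.
\end{equation}

(Step 1) Let $E\in\cP((0,1])$. Comparing phases shows that $\Hom(\Sigma^kT',E)=0$ for $k\gg0$ and $\Hom(E,\Sigma^{k+m}T'\otimes\omega_{\PP^m})=0$ for $k\ll0$, with bounds independent of $E$. By Serre duality, $\Hom(\Sigma^kT',E)$ vanishes outside a fixed range of $k$. Beilinson's filtration then confines the cohomology sheaves of $E$ to a fixed interval $[-a,a]$. The same is true for the objects of $\cP_X((0,1])$.

(Step 2) Write the Harder--Narasimhan factors of $F$ as $\Sigma^{k_i}F_i$ with $F_i\in\cP_X((0,1])$. By Step 1, only a fixed finite set of shifts of $G$ contributes to $\pr{G}{F_i}_t$. Proposition \ref{bounded} and the mass-Hom bound give
\[
\delta_t(S,F)\le\sum_ie^{k_it}\delta_t(S,F_i)\lesssim\sum_ie^{k_it}\pr{G}{F_i}_t\lesssim\sum_ie^{k_it}|Z(\iota_*F_i)|\lesssim m_{\sigma_X,t}(F).
\]

(Step 3) The functor $\iota_*$ preserves Harder--Narasimhan filtrations. By \eqref{ikeda}, \eqref{beil} and \eqref{basic},
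\[
m_{\sigma_X,t}(F)=m_{\sigma,t}(\iota_*F)\lesssim\delta_t(T,\iota_*F)\lesssim\pr{\iota^*T'}{F}_t\lesssim\pr{G}{F}_t\lesssim\delta_t(S,F).\qedhere
\]
\end{proof}

\section{Entropy on perfect complexes}

For $P\in\Perf(X)$, let $\ell(P)$ be the least integer $\ell\ge1$ such that $P$ has Tor-amplitude in $[-\ell,\ell]$. This section, which does not use stability conditions, proves the following estimate.

\begin{thm}\label{perf-thm}
There is a constant $c$, depending only on $\dim X$, such that for $P\in\Perf(X)$,
\[
\pr{P}{S}_{-t}\lesssim\delta_t(G,P)\lesssim\ell(P)^c\,\pr{P}{S}_{-t}.
\]
\end{thm}

The polynomial factor does not affect entropy, because $\ell(\Psi^N(G))$ grows at most linearly in $N$.

\subsection{Thickenings with a finite co-heart}

We call $Y=\Spec\cE\to\PP^n$ a \emph{positive thickening} if $\cE=\cO\oplus\mathcal J$, where $\mathcal J$ is a nilpotent ideal and a finite direct sum of line bundles of non-negative degree. The next lemma is the minimal complex argument of \cite[Section 4]{Kim}, applied to such a scheme.

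\begin{lem}\label{minimal}
Let $Y$ be a positive thickening. There are $S_Y\in D^b(Y)$ and a constant $c_Y$ with the following property. Every $Q\in\Perf(Y)$ is isomorphic to a complex $Q^\bullet$ of direct sums of $\cO_Y,\dots,\cO_Y(n)$ such that $Q^j=0$ for $|j|>\ell(Q)+c_Y$ and
\[
\sum_j\rk(Q^{-j})\,e^{jt}=\pr{Q}{S_Y}_{-t}.
\]
\end{lem}

\begin{proof}
The bundle $T_Y=\bigoplus_{i=0}^n\cO_Y(i)$ split-generates $\Perf(Y)$. It is tilting because $H^p(\PP^n,\cE(i))=0$ for $p>0$ and $i\ge-n$. Thus $\Perf(Y)\simeq K^b(\add T_Y)$. The ring $\End(\cO_Y(i))=H^0(\cE)$ is local, so we may choose $Q^\bullet$ such that no entry of its differential is invertible.

Let $S_0,\dots,S_n$ be the pushforwards from $Y_{\mathrm{red}}=\PP^n$ of the collection dual to $\cO,\dots,\cO(n)$. Then $\Hom(\cO_Y(i),\Sigma^kS_j)$ is $\K$ for $i=j$, $k=0$, and is zero otherwise. Put $S_Y=\bigoplus_jS_j$. A non-invertible entry of the differential either connects two different line bundles or is nilpotent. In both cases $\Hom(-,S_Y)$ sends it to zero. Hence $\rk Q^{-j}=\dim\Hom(Q,\Sigma^jS_Y)=\dim H^j(Y,Q^\vee\otimes S_Y)$, which gives both assertions.
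\end{proof}

For $Y=\PP^n$ the lemma gives $\delta_t(T_{\PP^n},\cO(a))\lesssim(1+|a|)^n$. Let $\pi:X\to\PP^n$ be a morphism and write $P(a)=P\otimes\pi^*\cO(a)$. Applying the functor $G\otimes\pi^*(-)$, we get $\delta_t(G,G(a))\lesssim(1+|a|)^n$. Therefore
\begin{equation}\label{twist}
\delta_t(G,P(a))\lesssim(1+|a|)^n\,\delta_t(G,P)\qquad(P\in\Perf(X),\ a\in\mathbf{Z}).
\end{equation}

The following proposition relates an arbitrary projective scheme to a positive thickening.

\begin{prop}\label{retract}
Let $n=\dim X$. There exist a finite morphism $\pi:X\to\PP^n$, a hypersurface $D\subset\PP^n$ with complement $U$, a positive thickening $Y$ and morphisms of finite $\PP^n$-schemes
\[
X\xleftarrow{\ f\ }W\xrightarrow{\ g\ }Y\xleftarrow{\ q\ }X'\xrightarrow{\ h\ }X
\]
with the following properties, where $X_U=\pi^{-1}(U)$.
\begin{enumerate}
\item The morphism $g$ has Tor-dimension at most $n$, and $h$ is an isomorphism over $U$.
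\item The functor $\Theta=h_*q^*g_*f^*$ has a Fourier--Mukai kernel $E\in D^b(X\times X)$ supported on $X\times_{\PP^n}X$. Over $X_U\times X_U$, the sheaf $\cO_\Delta$ is a direct summand of $E$.
\end{enumerate}
\end{prop}

When $n=0$, we take $D$ to be empty.

\begin{proof}
(Step 1) Embed $X$ in a projective space, and choose a smooth point of $X_{\mathrm{red}}$ on each $n$-dimensional component. Project from a linear subspace of codimension $n+1$ that misses $X$ and the tangent spaces at these points. We obtain a finite morphism $\pi$ such that $X_{\mathrm{red}}$ is \'etale over the generic point of $\PP^n$.

Let $\kappa$ be the function field of $\PP^n$ and $R=\pi_*\cO_X$. Let $\Lambda$ be the generic stalk of $R$, and $J$ its nilradical. Since $\Lambda/J$ is \'etale over $\kappa$, it lifts to a $\kappa$-subalgebra $L$, so that $\Lambda=L\oplus J$. Consider the subalgebra $\Lambda'=\kappa\oplus J$.

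Let $e\in L\otimes_\kappa L$ be the separability idempotent. It satisfies $e(l\otimes1)=e(1\otimes l)$ and $e(L\otimes_\kappa L)\cong L$. Define
\[
\varphi:\Lambda\to L\otimes_\kappa\Lambda'\subset L\otimes_\kappa\Lambda,\qquad
\varphi(l+x)=l\otimes1+e(1\otimes x)\quad(l\in L,\ x\in J).
\]
We have $(l\otimes1)e(1\otimes x)=e(1\otimes lx)$ and $e^2=e$. So $\varphi$ is a homomorphism of $\kappa$-algebras, and
\begin{equation}\label{diag}
e\,\varphi(y)=e(1\otimes y)\qquad(y\in\Lambda).
\end{equation}

(Step 2) Let $\cC\subset L$ be the image of $R$ under $\Lambda\to\Lambda/J=L$. It is a torsion-free coherent $\cO_{\PP^n}$-algebra. Choose a $\kappa$-basis $(x_a)$ of $J$ such that each power of $J$ is spanned by a subset of it. Let $\nu_a\ge1$ be maximal with $x_a\in J^{\nu_a}$. Then $x_ax_b$ involves only those $x_c$ with $\nu_c\ge\nu_a+\nu_b$.

Choose $D$ such that $\cC|_U$ is \'etale over $U$ and $R|_U$ embeds in $\Lambda$ with image $\cC|_U\oplus\bigoplus_a\cO_Ux_a$. The structure constants of the products $x_ax_b$ and the idempotent $e$ are then regular over $U$. After replacing $D$ by a multiple, the structure constants are sections of $\cO(D)$ and
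\[
\varphi(R)\subset(\cC\otimes1)\oplus\bigoplus_a\cC(D)\otimes x_a.
\]
Put
\[
\cE=\cO\oplus\bigoplus_a\cO(\nu_a^2D)\,x_a\subset\Lambda'.
\]
This is a subalgebra, because $(\nu_a+\nu_b)^2\ge\nu_a^2+\nu_b^2+1$. Also $\varphi(R)\subset\cC\otimes\cE$, where tensor products are now over $\cO_{\PP^n}$. Let $R'\subset\Lambda$ be the image of the multiplication map $R\otimes\cE\to\Lambda$. Set
\[
Y=\Spec\cE,\qquad W=\Spec(\cC\otimes\cE),\qquad X'=\Spec R'.
\]
Define $f$ by $\varphi$, and define $g,q,h$ by the evident homomorphisms. The morphism $g$ is a flat base change of $\Spec\cC\to\PP^n$, and $R'|_U=R|_U$. This proves (1).

(Step 3) The kernel $E$ of $\Theta$ is the convolution of $(f,g)_*\cO_W$ and $(q,h)_*\cO_{X'}$. It is supported on $X\times_{\PP^n}X$. Over an affine open subset of $\PP^n$ it is the complex of $R$-bimodules
\[
(\cC\otimes\cE)\otimes^{\mathbf{L}}_\cE R'.
\]
Its cohomology sheaves are $\mathcal{T}or_i^{\cO_{\PP^n}}(\cC,R')$, so it is bounded and coherent. Over $U$ it is the bimodule $\cC\otimes R$, with left action through $\varphi$ and right action on the second factor. By \eqref{diag}, the direct summand $e(\cC\otimes R)\cong R$ is the diagonal bimodule. This proves (2).
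\end{proof}

\subsection{Complexity as dimension via thickenings}

Fix the data of Proposition \ref{retract}, and let $s$ be an equation of $D$. Let $\eta:\cO_X\to h_*\cO_{X'}$ be the unit.

For bounded coherent complexes $A,A'$, morphisms $A\to A'$ over the non-vanishing locus of $s$ are the elements of $\varinjlim_m\Hom(A,A'(mD))$. We apply this on $X$ to the inverse of $\eta|_{X_U}$. We also apply it on $X\times X$, with $s$ pulled back from the second factor; by the support condition, the splitting in Proposition \ref{retract}(2) holds on all of $X\times X_U$. After replacing $s$ by a power and $D$ by the corresponding multiple, while keeping $Y$ fixed, we obtain:
\begin{itemize}
\item an $\cO_X$-linear map $\mu:h_*\cO_{X'}\to\cO_X(D)$ with $\mu\eta=s$ and $\eta\mu=s$;
\item natural morphisms $P(-D)\xrightarrow{\alpha}\Theta(P)\xrightarrow{\beta}P(D)$ with $\beta\alpha=s^2$.
\end{itemize}
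For local sections $x,y$ of $h_*\cO_{X'}$, linearity of $\mu$ gives
\begin{equation}\label{mu}
\mu(x)\mu(y)=\mu(\eta\mu(x)\cdot y)=s\,\mu(xy).
\end{equation}

\begin{prop}\label{factor}
For each $P\in\Perf(X)$ there are an integer $1\le r\lesssim\ell(P)$ and $B\in\Perf(X)$ such that $s^r:P(-rD)\to P$ factors through $B$ and
\[
\delta_t(G,B)\lesssim\ell(P)^n\pr{P}{S}_{-t}.
\]
\end{prop}

\begin{proof}
Since $g$ is finite of Tor-dimension at most $n$, the complex $Q=g_*f^*P$ is perfect with $\ell(Q)\le\ell(P)+n$, and $g^!S_Y\in D^b(W)$. Adjunction and \eqref{basic} give
\begin{equation}\label{size}
\pr{Q}{S_Y}_{-t}=\pr{P}{f_*g^!S_Y}_{-t}\lesssim\pr{P}{S}_{-t}.
\end{equation}
Take $Q^\bullet$ as in Lemma \ref{minimal}. It lives in degrees $[-m,m]$, where $m=\ell(P)+n+c_Y$. Let $V^j$ be the sum of line bundles $\cO_X(i)$ with the same multiplicities as $Q^j$. Then $\Theta(P)$ is represented by a complex with terms $V^j\otimes h_*\cO_{X'}$. Its differential $d$ is a matrix of sections of twists of $h_*\cO_{X'}$.

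Apply $\mu$ to the entries of $d$ to get maps $\mu(d):V^j(jD)\to V^{j+1}((j+1)D)$. By \eqref{mu}, $\mu(d)^2=s\mu(d^2)=0$. So these maps form a complex $B_0$ of vector bundles on $X$. Define
\[
\Theta(P)(-(m+1)D)\xrightarrow{\ v\ }B_0\xrightarrow{\ u\ }\Theta(P)(mD),\qquad v^j=s^{m+j}\mu,\quad u^j=s^{m-j}\eta.
\]
The map $v$ is a chain map by \eqref{mu}, and $u$ is a chain map because $\eta\mu=s$. Moreover $uv=s^{2m+1}$.

Composing with twists of $\alpha$ and $\beta$, we see that $s^{2m+3}:P(-(m+2)D)\to P((m+1)D)$ factors through $B_0$. Put $r=2m+3$ and $B=B_0(-(m+1)D)$. The term $B^j$ is a sum of $\rk Q^j$ line bundles $\cO_X(a)$ with $|a|\lesssim\ell(P)$. Filtering $B$ by its terms and using \eqref{twist}, we get
\[
\delta_t(G,B)\lesssim\ell(P)^n\sum_j\rk(Q^{-j})e^{jt}.
\]
Lemma \ref{minimal} and \eqref{size} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perf-thm}]
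The lower bound is \eqref{basic}. We prove the upper bound by induction on $n=\dim X$, the case $X=\emptyset$ being trivial. Let $c'$ be an exponent valid in dimensions less than $n$. Let $\cK$ be the two-term complex $\cO_X(-D)\xrightarrow{s}\cO_X$.

(Step 1) As in \cite[Section 7]{Rou}, we realize $\cK$ on a closed subscheme. Choose $m$ such that $s^m$ and $s^{m+1}$ have the same annihilator in $\cO_X$. The images of $s^m$ in $\cO_X(-D)$ and of $s^{m+1}$ in $\cO_X$ form an acyclic subcomplex of $\cK$. The quotient is killed by $s^{m+1}$. Hence $\cK\cong i_*\cK'$, where $i:Z\to X$ is the zero scheme of $s^{m+1}$ and $\cK'\in D^b(Z)$. We have $\dim Z<n$ because $\pi$ is finite.

The exact functor $i_*(-\otimes\cK')$ takes $i^*P$ to $P\otimes\cK$, and $i^*G$ split-generates $\Perf(Z)$. Let $S_Z$ be a split-generator of $D^b(Z)$. The induction hypothesis and \eqref{basic} give
\begin{align*}
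\delta_t(G,P\otimes\cK)&\le\delta_t(G,G\otimes\cK)\,\delta_t(i^*G,i^*P)\\
&\lesssim\ell(P)^{c'}\pr{P}{i_*S_Z}_{-t}\lesssim\ell(P)^{c'}\pr{P}{S}_{-t}.
\end{align*}

(Step 2) Take $r$ and $B$ from Proposition \ref{factor}, and let $C$ be the cone of $s^r:P(-rD)\to P$. It has a filtration with factors $(P\otimes\cK)(-jD)$, $0\le j<r$. By \eqref{twist} and Step 1,
\[
\delta_t(G,C)\lesssim\ell(P)^{c'+n+1}\pr{P}{S}_{-t}.
\]

(Step 3) Let $M$ be the homotopy pushout of $P\leftarrow P(-rD)\to B$. It fits into an exact triangle $B\to M\to C\to\Sigma B$. The identity of $P$ and the morphism $B\to P$ agree on $P(-rD)$, so they induce a retraction of $P\to M$. Therefore $\delta_t(G,P)\le\delta_t(G,B)+\delta_t(G,C)$, and we may take $c=c'+n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
The first formula follows from Theorem \ref{coh-thm}. For the second, write $\Psi(G)$ as a summand of an object filtered by shifts $\Sigma^kG$ with $|k|\le b$. Then $\Psi^N(G)$ is a summand of an object filtered by shifts with $|k|\le bN$. So $\ell(\Psi^N(G))\lesssim N$, and Theorem \ref{perf-thm} applies. Under the adjointness hypothesis, $\pr{G}{\Phi^N(S)}_t=\pr{\Psi^N(G)}{S}_t$, which gives $h_t(\Phi)=h_{-t}(\Psi)$.
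\end{proof}

\section{Comparison of the two entropies}\label{sec-comp}

We now work in either setting of Theorem \ref{main-2}. Write $a_t(\Phi)=h_t(\Phi|_\cA)$ and $b_t(\Phi)=h_t(\Phi|_\cB)$. By Theorems \ref{kim} and \ref{main-1}, these are the growth rates of $\pr{G}{\Phi^N(S)}_t$ and $\pr{\Phi^N(G)}{S}_{-t}$, and
\begin{equation}\label{dual}
a_t(\Phi)=b_{-t}(\Phi^{-1}).
\end{equation}
By the definition of $\gamma$, both $\pr{G}{G}_t$ and $\pr{S}{S}_{-t}$ are finite for $t<-\gamma$. For ST-triples, this lets us approximate each generator by the other at bounded cost.

\begin{lem}\label{approx}
Let $(\cB,\cA,G)$ be an ST-triple and $m\ge1$.
\begin{enumerate}
\item There is a morphism $G\to A_m$ with fibre in $\cD^{\le-m}$ such that $A_m\in\cA$ and $\delta_t(S,A_m)\le\pr{G}{G}_t$.
\item There is a morphism $B_m\to S$ with cone in $\cD^{\le-m}$ such that $B_m\in\cB$ and $\delta_t(G,B_m)\le\pr{S}{S}_{-t}$.
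\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $A_m=\tau^{>-m}G$. The cohomology object $H^{-k}(G)$ has length at most $\dim\Hom(\Sigma^kG,G)$. Composition series of these objects give the bound.

(2) Put $C_0=S$. Given $C_j\in\cD^{\le-j}$, choose $G_j\in\add G$ and a morphism $\Sigma^jG_j\to C_j$ inducing a projective cover of $H^{-j}(C_j)$. Its cone $C_{j+1}$ lies in $\cD^{\le-j-1}$.

The map $\Hom(C_j,\Sigma^jS)\to\Hom(G_j,S)$ is bijective, and $\Hom(G_j,\Sigma^iS)=0$ for $i\ne0$. Hence $\Hom(C_{j+1},\Sigma^iS)\cong\Hom(C_j,\Sigma^iS)$ for $i>j$. It follows that $G_j$ has $\dim\Hom(S,\Sigma^jS)$ indecomposable summands. The fibre $B_m$ of $S\to C_m$ has a filtration with factors $\Sigma^jG_j$, $0\le j<m$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
By \eqref{dual}, it is enough to prove $a_t(\Phi)=b_t(\Phi)$ for $|t|\ge\gamma$ and all $\Phi$.

(Step 1) Consider an ST-triple, and let $t<-\gamma$. Fix $N$ and $k$. For $m\gg0$ there are no nonzero morphisms from $\Sigma^k\Phi^{-N}(G)\in\cB$ to $\cD^{\le-m}$, nor from $\cD^{\le-m}$ to $\Sigma^k\Phi^{-N}(S)\in\cA$. Hence, for $m\gg0$,
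\begin{align*}
\Hom(\Sigma^kG,\Phi^N(S))&\cong\Hom(\Sigma^kG,\Phi^N(B_m)),\\
\Hom(\Phi^N(G),\Sigma^kS)&\cong\Hom(\Phi^N(A_m),\Sigma^kS).
\end{align*}
Fatou's lemma, \eqref{basic} and Lemma \ref{approx} now give
\begin{align*}
\pr{G}{\Phi^N(S)}_t&\le\liminf_m\pr{G}{\Phi^N(B_m)}_t\le\pr{G}{G}_t\,\pr{S}{S}_{-t}\,\delta_t(G,\Phi^N(G)),\\
\pr{\Phi^N(G)}{S}_{-t}&\le\liminf_m\pr{\Phi^N(A_m)}{S}_{-t}\le\pr{G}{G}_t\,\pr{S}{S}_{-t}\,\delta_t(S,\Phi^N(S)).
\end{align*}
Thus $a_t(\Phi)=b_t(\Phi)$ for $t<-\gamma$. Applying this to $\Phi^{-1}$ and using \eqref{dual}, we get the equality for $t>\gamma$.

(Step 2) Consider a projective scheme, so that $G\in\cA$. For $t<-\gamma$, \eqref{basic} gives
\[
\pr{\Phi^N(G)}{S}_{-t}\le\delta_t(S,\Phi^N(G))\,\pr{S}{S}_{-t}\lesssim\delta_t(S,\Phi^N(S)).
\]
Let $\omega\in D^b(X)$ be the dualizing complex. Grothendieck duality gives $\Hom(G,F)^*\cong\Hom(F,G\otimes\omega)$ for $F\in D^b(X)$. Taking $F=\Sigma^k\Phi^{-N}(S)$, we find for $t>\gamma$ that
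\[
\pr{\Phi^N(G)}{S}_{-t}=\pr{S}{\Phi^N(G\otimes\omega)}_t\le\pr{S}{S}_t\,\delta_t(S,\Phi^N(G\otimes\omega))\lesssim\delta_t(S,\Phi^N(S)).
\]
So $b_t(\Phi)\le a_t(\Phi)$ for $|t|>\gamma$. The same inequality for $\Phi^{-1}$ at $-t$ is, by \eqref{dual}, the reverse inequality.

(Step 3) In both settings, $\Phi^N(S)$ is a summand of an object filtered by shifts $\Sigma^kS$ with $|k|\lesssim N$. Hence the nonzero sum $\pr{G}{\Phi^N(S)}_t$ only involves indices $|k|\lesssim N$. The functions $t\mapsto\frac1N\log\pr{G}{\Phi^N(S)}_t$ are therefore uniformly Lipschitz, and non-negative at $t=0$. So $a_t(\Phi)$ is finite and continuous in $t$, and by \eqref{dual} so is $b_t(\Phi)$. The equality extends to $|t|=\gamma$.
\end{proof}

\section{Applications}

\subsection{Mass growth}

The \emph{mass growth} of an endofunctor $\Phi$ is
\[
h_{\sigma,t}(\Phi)=\sup_F\limsup_{N\to\infty}\frac1N\log m_{\sigma,t}(\Phi^N(F)).
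\]
It can be computed on a split-generator, and it only depends on the connected component of $\sigma$ \cite[Section 3]{Ike}. The component containing $\sigma_X$ is the \emph{distinguished component} of \cite{LLL}. Theorem \ref{coh-thm} therefore gives the following.

\begin{cor}\label{mass}
Let $X$ be a projective scheme and $\sigma$ a stability condition in the distinguished component. Then $h_{\sigma,t}(\Phi)=h_t(\Phi)$ for every exact endofunctor $\Phi$ of $D^b(X)$.
\end{cor}

\subsection{Complete intersections and finite groups}

\begin{cor}\label{lci}
In cases (1) and (2) of Theorem \ref{main-3} we have $\gamma=0$. Hence the equalities of Theorem \ref{main-2} hold for all $t$.
\end{cor}

\begin{proof}
In both cases $\bigoplus_k\Hom(G,\Sigma^kG)$ is finite-dimensional, so only $S$ matters. For a block, the pair underlies an ST-triple \cite[Example 5.3]{Kim}. The algebra $\mathrm{Ext}^*(S,S)$ is finite over the finitely generated cohomology ring of the group \cite{Eve}, so it has polynomial growth.

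Let $X\subset\PP^m$ be a local complete intersection with normal bundle $\mathcal N$, and let $F,F'$ be coherent sheaves. The Eisenbud operators are natural under a change of local equations \cite[Section 1]{Eis}. They therefore make $\bigoplus_j\mathcal{E}xt^j(F,F')$ a graded module over $\mathrm{Sym}\,\mathcal N$, with $\mathcal N$ in degree two. This module is finitely generated by Gulliksen's theorem \cite{Gul}.

Its even and odd parts define coherent sheaves on the projective scheme $\mathrm{Proj}(\mathrm{Sym}\,\mathcal N)$. For $j\gg0$, the groups $H^p(X,\mathcal{E}xt^j(F,F'))$ are the cohomology groups of their twists by $\cO(\lfloor j/2\rfloor)$, so their dimensions grow polynomially in $j$. The local-to-global spectral sequence gives polynomial growth of $\dim\mathrm{Ext}^j(F,F')$. Filtering $S$ by its cohomology sheaves, we get $\gamma=0$.
\end{proof}

\subsection{Ginzburg dg algebras of trees}

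Let $Q$ be a finite oriented tree and $d\ge3$. The Ginzburg dg algebra $\Gamma$ is the path algebra of the graded quiver with the arrows $a$ of $Q$ in degree $0$, reversed arrows $a^*$ in degree $2-d$, and a loop $z_i$ of degree $1-d$ at each vertex. The differential kills $a$ and $a^*$, and sends $\sum_iz_i$ to $\sum_a[a,a^*]$.

The triple $(\per(\Gamma),D_{\mathrm{fd}}(\Gamma),\Gamma)$ is an ST-triple inside $\per(\Gamma)$ \cite[Example 5.3]{Kim}. The subcategory $D_{\mathrm{fd}}(\Gamma)$ is $d$-Calabi--Yau \cite{Kel}. It consists of the objects $F$ with $\pr{P}{F}_0<\infty$ for all $P\in\per(\Gamma)$, so every autoequivalence of $\per(\Gamma)$ preserves it.

\begin{thm}\label{tree}
For every autoequivalence $\Phi$ of $\per(\Gamma)$ and every $t\in\mathbf{R}$, we have $h_t(\Phi|_{D_{\mathrm{fd}}(\Gamma)})=h_t(\Phi)$.
\end{thm}

Let $\lambda$ be the largest eigenvalue of the adjacency matrix of the tree. The next lemma applies exactly where Theorem \ref{main-2} gives no information.

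\begin{lem}\label{window}
If $2\cosh((d-2)t/2)<\lambda$, then $\pr{\Gamma}{F}_t\asymp\pr{S}{F}_t$ for $F\in D_{\mathrm{fd}}(\Gamma)$.
\end{lem}

\begin{proof}
Since $S$ is perfect, \eqref{basic} gives $\pr{S}{F}_t\lesssim\pr{\Gamma}{F}_t$. For the converse, let $P_i$ be the summand of $\Gamma$ at the vertex $i$, and let $R_i$ be the kernel of $P_i\to S_i$. The arrows $a,a^*$ generate a dg submodule of $R_i$, and the quotient is generated by $z_i$. This gives exact triangles
\[
R_i\to P_i\to S_i\to\Sigma R_i,\qquad
\Sigma^{d-2}P_i\to\bigoplus_{j\sim i}\Sigma^{k_{ij}}P_j\to R_i\to\Sigma^{d-1}P_i.
\]
Here $j\sim i$ denotes adjacency, and $\{k_{ij},k_{ji}\}=\{0,d-2\}$. With $x_i=\pr{P_i}{F}_t$, subadditivity yields
\[
\sum_{j\sim i}e^{-k_{ij}t}x_j\le(1+e^{-(d-2)t})\,x_i+e^t\pr{S_i}{F}_t.
\]
Because $Q$ is a tree, there are real numbers $c_i$ with $c_j-c_i=k_{ij}-(d-2)/2$ for $j\sim i$. In terms of $y_i=e^{-c_it}x_i$, the inequality becomes
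\[
\sum_{j\sim i}y_j\le2\cosh((d-2)t/2)\,y_i+C\pr{S_i}{F}_t
\]
for a constant $C$. Multiply by the entries $w_i>0$ of a Perron eigenvector and sum over $i$. We obtain
\[
\bigl(\lambda-2\cosh((d-2)t/2)\bigr)\sum_iw_iy_i\lesssim\pr{S}{F}_t.
\]
This proves the lemma, since $\sum_iw_iy_i\asymp\pr{\Gamma}{F}_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
(Step 1) We bound $\gamma$. The graded endomorphism algebra of $S$ is finite-dimensional. By \cite[Theorem 6.3]{Kel}, $\Gamma$ is the $d$-Calabi--Yau completion of $\K Q$. Thus
\[
H^*(\Gamma)\cong\bigoplus_{r\ge0}H^*(\Sigma^{r(d-2)}\tau^{-r}\K Q),
\]
where $\tau$ is the Auslander--Reiten translation of $D^b(\mathrm{mod}\,\K Q)$.

If $Q$ is Dynkin, the complexes $\tau^{-r}\K Q$ have cohomology of bounded total dimension, lying in non-positive degrees. Then $\gamma=0$ and Theorem \ref{main-2} applies.

Otherwise $\tau^{-r}\K Q$ is a module, and its dimension vector is given by the $r$-th power of the inverse Coxeter transformation. The spectral radius $\rho\ge1$ of this transformation satisfies $\rho^{1/2}+\rho^{-1/2}=\lambda$ \cite{AC}. Hence $\gamma\le(\log\rho)/(d-2)$. In particular, $|t|<\gamma$ implies $2\cosh((d-2)t/2)<\lambda$.

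(Step 2) By Theorem \ref{main-2}, we may assume $|t|<\gamma$. Lemma \ref{window} then applies at both $t$ and $-t$. So $a_t(\Phi)$ is the growth rate of $\pr{S}{\Phi^N(S)}_t$, and $a_{-t}(\Phi^{-1})$ is that of $\pr{S}{\Phi^{-N}(S)}_{-t}$. The Calabi--Yau property gives
\[
\pr{S}{\Phi^N(S)}_t=e^{-dt}\,\pr{S}{\Phi^{-N}(S)}_{-t}.
\]
Therefore $a_t(\Phi)=a_{-t}(\Phi^{-1})$, which equals $b_t(\Phi)$ by \eqref{dual}.
\end{proof}

Together with Corollary \ref{lci} and \eqref{dual}, this proves Theorem \ref{main-3}.

\end{document}
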